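\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ub}{\overline{u}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[$L^\infty$ bounds for porous media equations without iteration]{Sharp $L^\infty$ bounds without iteration\\ for porous media equations\\ with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^{q_0}$-$L^\infty$ smoothing estimate of Grillo and Muratori for the porous media equation, weighted or not, with homogeneous Neumann boundary conditions. The solution is truncated at a level which rises linearly in time, and the energy above that level is shown to vanish in finite time. The proof uses one test function and two elementary differential inequalities. It involves no iteration, duality or kernel estimate, and it treats all $q_0\ge1$ at once. The same tools give the sharp rates of uniform convergence to the mean value, with constants independent of the initial datum, and show that the smoothing estimate for any single $q_0$ implies the underlying Sobolev inequality.
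\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$ and write $y^m:=|y|^{m-1}y$. This note concerns $L^\infty$ estimates for the Neumann problem
\begin{equation}\label{eq:pme}
\begin{cases}
u_t=\Delta(u^m) & \text{in } \Omega\times(0,\infty),\\
\frac{\partial (u^m)}{\partial \mathbf n}=0 & \text{on } \partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in } \Omega,
\end{cases}
\end{equation}
on a bounded $C^1$ domain $\Omega\subset\mathbb R^N$ with $N\ge3$, and for its weighted version
\begin{equation}\label{eq:wpme}
\begin{cases}
\rho_\nu\,u_t=\operatorname{div}\left(\rho_\mu\nabla(u^m)\right) & \text{in } \Omega\times(0,\infty),\\
\rho_\mu\,\frac{\partial (u^m)}{\partial \mathbf n}=0 & \text{on } \partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in } \Omega,
\end{cases}
\end{equation}
on an arbitrary domain. We put $\mathrm d\nu=\rho_\nu\,\mathrm d\mathbf x$ and $\mathrm d\mu=\rho_\mu\,\mathrm d\mathbf x$, and always assume $\nu(\Omega)<\infty$. The norm of $L^p(\Omega;\nu)$ is $\|\cdot\|_p$, that of $L^2(\Omega;\mu)$ is $\|\cdot\|_{2;\mu}$, and $\overline v$ is the $\nu$-mean of $v$. The space $V=W^{1,2}(\Omega;\nu,\mu)$ consists of the $v\in W^{1,1}_{loc}(\Omega)$ for which $\|v\|_2$ and $\|\nabla v\|_{2;\mu}$ are finite. The basic hypothesis is that, for some $\sigma>1$,
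\begin{equation}\label{eq:sob}
\|v\|_{2\sigma}\le C_S\left(\|\nabla v\|_{2;\mu}+\|v\|_1\right)\qquad\forall v\in V.
\end{equation}
For large times we also need the Poincar\'e inequality, with best constant $C_P$:
\begin{equation}\label{eq:poi}
\|v-\overline v\|_2\le C_P\,\|\nabla v\|_{2;\mu}\qquad\forall v\in V.
\end{equation}
By H\"older's inequality both follow from $\|v-\overline v\|_{2\sigma}\le C\|\nabla v\|_{2;\mu}$. In particular they hold for \eqref{eq:pme} with $\sigma=N/(N-2)$. Throughout, for $q_0\in[1,\infty)$,
\begin{equation}\label{eq:exp}
d:=\frac{\sigma}{\sigma-1},\qquad \theta:=\frac{d(m-1)}{q_0+d(m-1)}=\frac{\sigma(m-1)}{(\sigma-1)q_0+\sigma(m-1)},
\end{equation}
so that $d=N/2$ for \eqref{eq:pme}. The main theorem of Grillo and Muratori \cite[Ths.~3.2, 5.2]{GM} states that \eqref{eq:sob} implies
\begin{equation}\label{eq:main}
\|u(t)\|_\infty\le K\left(t^{-\frac{\theta}{m-1}}\,\|u_0\|_{q_0}^{1-\theta}+\|u_0\|_{q_0}\right)\qquad\forall t>0,
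\end{equation}
for all $q_0\in[1,\infty)$, with $K$ independent of $q_0$. Our purpose is to give a simple proof of this fact.

Smoothing effects of this type go back to B\'enilan \cite{B} and V\'eron \cite{Ve}. For the Neumann problem, \cite{GM} sharpened earlier results of Alikakos and Rostamian \cite{AR} and of Bonforte and Grillo \cite{BG}. The proof in \cite{GM} runs two Moser iterations, and then further iterations in time to eliminate $\|u_0\|_\infty$ and to reach small values of $q_0$. Fotache and Muratori \cite{FM} found a more direct Moser scheme, which also covers more general nonlinearities and domains. Among the other approaches to such bounds, Coulhon and Hauer \cite{CH} extrapolate an $L^q$-$L^r$ estimate up to $L^\infty$ and then down to $L^1$, and Porzio \cite{P} works with families of integral inequalities for truncations at constant levels. The Green function method \cite{BV,BE} needs no Moser iteration, but it starts from the B\'enilan--Crandall inequality and from bounds on a Green function. For general weights those bounds must first be derived from \eqref{eq:sob} through the linear theory.

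Our argument is the following. If a level $\ell$ rises at constant speed, then $u-\ell$ solves a diffusion equation with a constant sink. The energy $E$ of the part of $u$ above $\ell$ therefore dissipates both a Dirichlet integral and the $L^1$ norm of $(u-\ell)_+$. These are exactly the two quantities which control $E$ in an inequality of Nash type. Bounding the $L^1$ norm by its initial value shows that $E$ is small at time $t/2$. Bounding it by $-E'$ shows that a small $E$ is extinct by time $t$. Since $E(t)=0$ means $u(t)\le\ell(t)$, this is already the $L^\infty$ bound.

The ingredients have well-known sources. Truncated energies are due to De Giorgi \cite{DG}, and the first of our two differential inequalities is Nash's \cite{N}. The second is the energy method for extinction under strong absorption \cite{ADS}; see \cite{CG} for its use together with a Nash inequality. Time-dependent levels appear in \cite{KW,L}, where they absorb nonlocal tails inside a De Giorgi iteration. For elliptic equations, that iteration was replaced by a differential inequality in \cite{T}. What we have not found in the literature is the use of the motion of the level as the absorption which makes iteration unnecessary.

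Section \ref{sec:sol} recalls the well-posedness theory, which is the only result on the equation that we quote. Estimate \eqref{eq:main} is Theorem \ref{thm:main}, and its whole proof is in Section \ref{sec:short}. The remaining sections show that the other principal results of \cite{GM} follow quickly from the same tools. Theorems \ref{thm:zero} and \ref{thm:nonzero} give the large time bounds for data with zero and non-zero mean, and Theorem \ref{thm:conv} recovers \eqref{eq:sob} from \eqref{eq:main}. For the examples showing that the rates are optimal we refer to \cite{GM}.

\section{Solutions and their basic properties}\label{sec:sol}

We work with \eqref{eq:wpme}, of which \eqref{eq:pme} is the case $\rho_\nu=\rho_\mu\equiv1$. As in \cite{GM}, the weights are positive in $\Omega$, with $\rho_\nu\in C^{3,\alpha}_{loc}(\Omega)$ and $\rho_\mu\in C^{2,\alpha}_{loc}(\Omega)$, and nothing is required of them at the boundary.

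\begin{den}
Let $u_0\in L^{m+1}(\Omega;\nu)$. We call $u$ a weak energy solution of \eqref{eq:wpme} if, for every $T>0$, one has $u\in L^{m+1}((0,T);L^{m+1}(\Omega;\nu))$, $\nabla (u^m)\in L^2((0,T);[L^2(\Omega;\mu)]^N)$ and
\[
\int_0^T\!\!\int_\Omega u\,\eta_t\dd\nu\dd t=-\int_\Omega u_0\,\eta(0)\dd\nu+\int_0^T\!\!\int_\Omega\nabla (u^m)\cdot\nabla\eta\dd\mu\dd t
\]
for all $\eta\in W^{1,2}((0,T);L^2(\Omega;\nu))$ with $\nabla\eta\in L^2((0,T);[L^2(\Omega;\mu)]^N)$ and $\eta(T)=0$.
\end{den}

We use the following facts from \cite[Sect.~3]{GMP} (see \cite[Ch.~11]{Va} for \eqref{eq:pme}). The weak energy solution exists, is unique and belongs to $C([0,\infty);L^1(\Omega;\nu))$. Any two solutions $u,\tilde u$ satisfy
\begin{equation}\label{eq:comp}
\|(u(t)-\tilde u(t))_+\|_1\le\|(u_0-\tilde u_0)_+\|_1\qquad\forall t>0.
\end{equation}
For $u_0\in L^1(\Omega;\nu)$, the solution is defined as the $L^1$ limit of the solutions with approximating data, and \eqref{eq:comp} persists.

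Constants are solutions, so by \eqref{eq:comp} bounded data give bounded solutions. For these, test functions $\eta=\chi(t)\phi(\mathbf x)$ and continuity in time yield
\begin{equation}\label{eq:weak}
\int_\Omega\left(u(s)-u(s')\right)\phi\dd\nu=-\int_{s'}^{s}\!\int_\Omega\nabla (u^m)\cdot\nabla\phi\dd\mu\dd t\qquad\forall\phi\in V,\quad 0\le s'<s.
\end{equation}
The choice $\phi=1$ shows that the mean value $\ub$ does not depend on time. By uniqueness, time translates of a solution are solutions, and so are the functions
\begin{equation}\label{eq:scal}
u_\lambda(t):=\lambda^{-1}u\left(|\lambda|^{1-m}\,t\right),\qquad\lambda\ne0.
\end{equation}
These last three properties extend to $L^1$ data by approximation.

Finally we record the inequality
\begin{equation}\label{eq:elem}
|r^m-\ell^m|\ge\tfrac12\max\{|r|,|\ell|\}^{m-1}\,|r-\ell|\qquad\forall r,\ell\in\mathbb R.
\end{equation}
By symmetry it suffices to check it for $r\ge|\ell|$. If $\ell\ge0$ then $r^m-\ell^m\ge r^{m-1}(r-\ell)$, and if $\ell<0$ then $r^m-\ell^m\ge r^m\ge r^{m-1}(r-\ell)/2$.

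\section{The $L^{q_0}$-$L^\infty$ smoothing estimate}\label{sec:short}

We begin with the result of testing the equation with $(u^m-\ell^m)_+$. The time derivative is handled by the usual convexity argument, as in \cite{AL}. Set
\[
H(r,\ell):=\int_\ell^{\max\{r,\ell\}}(y^m-\ell^m)\dd y .
\]

\begin{lem}\label{lem:energy}
Let $u$ be the solution corresponding to $u_0\in L^\infty(\Omega)$, and let $\ell=\ell(s)$ be a non-decreasing affine function. Put
\[
v:=(u-\ell)_+,\qquad w:=(u^m-\ell^m)_+,\qquad E(s):=\int_\Omega H(u(s),\ell(s))\dd\nu .
\]
Then $E$ is continuous and non-increasing, and
\begin{equation}\label{eq:energy}
-E'\ge\|\nabla w\|_{2;\mu}^2+(\ell^m)'\,\|v\|_1\qquad\text{for a.e. } s>0.
\end{equation}
\end{lem}

\begin{proof}
Continuity of $E$ follows from that of $u$ in $L^1$. The function $H$ is convex in $r$, with $\partial_rH=(r^m-\ell^m)_+$ and $\partial_\ell H=-m|\ell|^{m-1}(r-\ell)_+$. Changing one variable at a time we get, for $0<\tau<s$,
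\[
E(s)-E(s-\tau)\le\int_\Omega\left(u(s)-u(s-\tau)\right)w(s)\dd\nu-\left(\ell(s)^m-\ell(s-\tau)^m\right)\left\|(u(s-\tau)-\ell(s))_+\right\|_1 .
\]
For a.e.\ $s$ we have $w(s)\in V$, so the first term on the right is given by \eqref{eq:weak} with $\phi=w(s)$. Divide by $\tau$, integrate over $s\in(s_1,s_2)$ and let $\tau\downarrow0$. The time averages of $\nabla (u^m)$ converge in $L^2((s_1,s_2);[L^2(\Omega;\mu)]^N)$, and $\nabla (u^m)\cdot\nabla w=|\nabla w|^2$. Hence
\[
E(s_2)-E(s_1)\le-\int_{s_1}^{s_2}\left(\|\nabla w\|_{2;\mu}^2+(\ell^m)'\,\|v\|_1\right)\mathrm ds\qquad\forall\,0<s_1<s_2,
\]
which proves the lemma.
\end{proof}

When integrating differential inequalities we shall use that $g(s_2)-g(s_1)\ge\int_{s_1}^{s_2}g'$ for every non-decreasing $g$. The next proposition is the core of the paper. The case $k=-1$ will be needed only in Section \ref{sec:long}.

\begin{pro}\label{pro:key}
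Assume \eqref{eq:sob}. There is $\varepsilon=\varepsilon(m,\sigma,C_S)\in(0,1)$ with the following property. If $k\in\{-1,1\}$, $0<h\le1/2$, $t>0$ and $u_0\in L^1(\Omega;\nu)$ satisfy
\begin{equation}\label{eq:small}
M:=\|(u_0-k)_+\|_1\le\varepsilon\,h\,\min\{1,t^d\},
\end{equation}
then $u(t)\le k+h$ a.e.\ in $\Omega$.
\end{pro}

\begin{proof}
Truncating $u_0$ at $\pm n$, $n\ge1$, does not increase $M$, so by \eqref{eq:comp} we may take $u_0$ bounded. Below, $c$ and $C$ are positive constants depending only on $m$, $\sigma$, $C_S$. We apply Lemma \ref{lem:energy} with
\[
\ell(s)=k+\frac h2\left(1+\frac st\right),\qquad 0\le s\le t,
\]
and have to prove that $E(t)=0$. As $|\ell|\ge1/2$, we have $(\ell^m)'\ge2^{-m}h/t$ and, by \eqref{eq:elem}, $v\le2^mw$.

Comparison with the constant solution $k$ gives $\|(u(s)-k)_+\|_1\le M$. Thus $\|v\|_1\le M$, and by Chebyshev's inequality $\nu(\{w>0\})\le2M/h\le2\varepsilon$. Consequently $\|w\|_1\le(2\varepsilon)^{1-\frac1{2\sigma}}\|w\|_{2\sigma}$, and for small $\varepsilon$ inequality \eqref{eq:sob} becomes $\|w\|_{2\sigma}\le2C_S\|\nabla w\|_{2;\mu}$. Moreover
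\[
H(u,\ell)\le vw\le C\,v^{\frac2{d+1}}\,w^{\frac{2d}{d+1}} .
\]
Since $\frac{2d}{d-1}=2\sigma$, H\"older's inequality with exponents $\frac{d+1}2$ and $\frac{d+1}{d-1}$ gives
\begin{equation}\label{eq:nash}
E^{d+1}\le C\,\|v\|_1^2\,\|w\|_{2\sigma}^{2d}\le C\,\|v\|_1^2\,\|\nabla w\|_{2;\mu}^{2d}.
\end{equation}
By \eqref{eq:energy} we have $\|\nabla w\|_{2;\mu}^2\le-E'$, while $\|v\|_1$ is bounded both by $M$ and by $2^m(t/h)(-E')$. Therefore, a.e.\ in $(0,t)$,
\begin{equation}\label{eq:two}
E^{d+1}\le C\,M^2\,(-E')^d\qquad\text{and}\qquad E^{d+1}\le C\,(t/h)^2\,(-E')^{d+2}.
\end{equation}

Suppose that $E(t)>0$, so that $E>0$ on $[0,t]$ and $M>0$. Then \eqref{eq:two} says that
\[
\left(E^{-\frac1d}\right)'\ge c\,M^{-\frac2d}\qquad\text{and}\qquad\left(-E^{\frac1{d+2}}\right)'\ge c\,(h/t)^{\frac2{d+2}} .
\]
Integrating the first inequality over $(0,t/2)$ and the second over $(t/2,t)$, we obtain
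\[
c\,h^2\,t^d\le E(t/2)\le C\,M^2\,t^{-d}.
\]
Hence $M\ge c\,h\,t^d$, which contradicts \eqref{eq:small} if $\varepsilon$ is small enough.
\end{proof}

The smoothing estimate now follows by choosing the scale.

\begin{thm}\label{thm:main}
Assume \eqref{eq:sob}. There is $K=K(m,\sigma,C_S)$ such that, for every $q_0\in[1,\infty)$ and every $u_0\in L^{q_0}(\Omega;\nu)$, the solution of \eqref{eq:wpme} satisfies \eqref{eq:main}. In particular, the solutions of \eqref{eq:pme} satisfy
\[
\|u(t)\|_\infty\le K\left(t^{-\frac{N}{2q_0+N(m-1)}}\,\|u_0\|_{q_0}^{\frac{2q_0}{2q_0+N(m-1)}}+\|u_0\|_{q_0}\right)\qquad\forall t>0 .
\]
\end{thm}

\begin{proof}
We may suppose $A:=\|u_0\|_{q_0}>0$. Fix $t>0$ and let
\[
\lambda:=\frac2\varepsilon\max\left\{A,\ t^{-\frac\theta{m-1}}A^{1-\theta}\right\}.
\]
Since $2/\varepsilon\ge1$ and $q_0\ge1$, we have $\lambda^{q_0}\ge\frac2\varepsilon A^{q_0}$ and, by \eqref{eq:exp}, $\lambda^{q_0+d(m-1)}\ge\frac2\varepsilon A^{q_0}t^{-d}$. As $(r-1)_+\le|r|^{q_0}$, it follows that
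\[
\left\|(\pm u_0/\lambda-1)_+\right\|_1\le(A/\lambda)^{q_0}\le\frac\varepsilon2\min\left\{1,(\lambda^{m-1}t)^d\right\}.
\]
So Proposition \ref{pro:key} applies to the solutions $u_{\pm\lambda}$ of \eqref{eq:scal}, with $k=1$, $h=1/2$ and time $\lambda^{m-1}t$. It gives $|u(t)|\le3\lambda/2$, whence \eqref{eq:main} with $K=3/\varepsilon$.
\end{proof}

\begin{oss}\rm
This is the full statement of \cite[Ths.~3.2, 5.2]{GM}: the data may change sign, all $t>0$ and $q_0\ge1$ are allowed, and $K$ does not depend on $q_0$. The exponent $q_0$ enters only through the inequality $(r-1)_+\le|r|^{q_0}$, which is why small values of $q_0$ need no separate treatment. The measure $\nu(\Omega)$ affects $K$ only through the constant in \eqref{eq:sob}.
\end{oss}

\section{Convergence to the mean value}\label{sec:long}

In this section we assume \eqref{eq:sob} and \eqref{eq:poi}, and $C$ denotes constants depending only on $m$, $\sigma$, $C_S$, $C_P$, $\nu(\Omega)$. Let
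\[
B(r,\ell):=\int_\ell^r(y^m-\ell^m)\dd y=H(r,\ell)+H(-r,-\ell).
\]
From \eqref{eq:elem} and $\max\{|y|,|\ell|\}\ge|y-\ell|/2$ we get
\begin{equation}\label{eq:B}
\max\left\{\tfrac14|\ell|^{m-1}(r-\ell)^2,\ \tfrac{2^{-m}}{m+1}|r-\ell|^{m+1}\right\}\le B(r,\ell)\le(r-\ell)(r^m-\ell^m).
\end{equation}
For a bounded solution and a constant $\ell$, Lemma \ref{lem:energy} applied to $(u,\ell)$ and to $(-u,-\ell)$ shows that $\int_\Omega B(u,\ell)\dd\nu$ is continuous and non-increasing, with
\begin{equation}\label{eq:diss}
-\frac{\mathrm d}{\mathrm dt}\int_\Omega B(u,\ell)\dd\nu\ge\|\nabla (u^m)\|_{2;\mu}^2\qquad\text{for a.e. }t>0.
\end{equation}

\begin{lem}\label{lem:decay}
Let $u_0\in L^\infty(\Omega)$ and $\EE(t):=\int_\Omega B(u(t),\ub)\dd\nu$. Then
\begin{equation}\label{eq:decay}
\|u(t)-\ub\|_2\le C\,\EE(t)^{\frac1{m+1}}\le C\,t^{-\frac1{m-1}}\quad\forall t>0,\qquad -\EE'\ge\frac{|\ub|^{m-1}}{4C_P^2}\,\EE\quad\text{a.e.}
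\end{equation}
Moreover, for every $u_0\in L^1(\Omega;\nu)$,
\begin{equation}\label{eq:abs}
\|u(t)\|_\infty\le C\left(t^{-\frac1{m-1}}+|\ub|\right)\qquad\forall t>0.
\end{equation}
\end{lem}

\begin{proof}
Since $u-\ub$ has zero mean, \eqref{eq:B}, \eqref{eq:poi} and \eqref{eq:diss} give
\[
\EE\le\int_\Omega(u-\ub)\left(u^m-(\ub)^m\right)\mathrm d\nu=\int_\Omega(u-\ub)\left(u^m-\overline{u^m}\right)\mathrm d\nu\le C_P\,\|u-\ub\|_2\,(-\EE')^{\frac12}.
\]
By \eqref{eq:B} we also have $|\ub|^{m-1}\|u-\ub\|_2^2\le4\EE$ and $\|u-\ub\|_2\le C\EE^{1/(m+1)}$. The former yields the last inequality in \eqref{eq:decay}. The latter yields $\EE^{2m/(m+1)}\le-C\EE'$, and hence $\EE(t)\le Ct^{-(m+1)/(m-1)}$.

Call $X$ the bracket in \eqref{eq:abs}. Then $\|u(t/2)\|_2\le CX$ and $t^{-\theta/(m-1)}\le X^\theta$, so \eqref{eq:abs} follows from Theorem \ref{thm:main} on $[t/2,t]$ with $q_0=2$. If $u_0$ is only integrable, we start from $u(s)$, which is bounded by Theorem \ref{thm:main}, and let $s\downarrow0$.
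\end{proof}

\subsection{Data with zero mean}
The following result contains \cite[Ths.~4.1, 5.7]{GM}.

\begin{thm}\label{thm:zero}
Let $q_0\in[1,\infty)$ and let $u_0\in L^{q_0}(\Omega;\nu)\setminus\{0\}$ have zero mean. Then
\[
\|u(t)\|_\infty\le C\,t^{-\frac\theta{m-1}}\left(t+\|u_0\|_{q_0}^{1-m}\right)^{-\frac{1-\theta}{m-1}}\le C\,t^{-\frac1{m-1}}\qquad\forall t>0.
\]
\end{thm}

\begin{proof}
If $t\ge\|u_0\|_{q_0}^{1-m}$, use \eqref{eq:abs}. Otherwise use \eqref{eq:main}, in which the first term is then the larger one.
\end{proof}

\subsection{Data with non-zero mean}
Here Proposition \ref{pro:key} is used near the level $\ub$, where it becomes a linear $L^1$-$L^\infty$ estimate for $u-\ub$. The passage from some exponential rate to the exact one follows the idea of \cite[Th.~4.3]{GM}.

\begin{thm}\label{thm:nonzero}
Let $u_0\in L^1(\Omega;\nu)$ have mean $\ub\ne0$. Then
\[
\|u(t)-\ub\|_\infty\le C\left(t^{-\frac1{m-1}}+|\ub|\right)e^{-\frac{m}{C_P^2}|\ub|^{m-1}\,t}\qquad\forall t>0.
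\]
\end{thm}

\begin{proof}
As above we may take $u_0$ bounded, and by \eqref{eq:scal} with $\lambda=\ub$ we may take $\ub=1$. Set $\delta(t):=\|u(t)-1\|_\infty$. By \eqref{eq:decay} there is $T\le C$ such that $\EE(t)\le1$ and $\|u(t)-1\|_1\le\varepsilon/2$ for all $t\ge T$. For such $t$ we apply Proposition \ref{pro:key} on $[t,t+1]$, to $u$ with $k=1$ and to $-u$ with $k=-1$, choosing $h=\|u(t)-1\|_1/\varepsilon$ (if $h=0$, then $u\equiv1$ from time $t$ on). Together with \eqref{eq:B} this gives
\begin{equation}\label{eq:lin}
\delta(t+1)\le\varepsilon^{-1}\|u(t)-1\|_1\le\min\left\{\tfrac12,\ C\,\EE(t)^{\frac12}\right\}\qquad\forall t\ge T.
\end{equation}
By \eqref{eq:decay}, $\EE(t)\le e^{-(t-T)/(4C_P^2)}$ for $t\ge T$. Hence $\int_{T+1}^\infty\delta\dd t\le C$.

For a.e.\ $t\ge T+1$ we have $1/2\le u\le3/2$, so that $u(t)\in V$ and
\[
|\nabla (u^m)|\ge m(1-\delta)^{m-1}|\nabla u|,\qquad B(u,1)\le\tfrac m2(1+\delta)^{m-1}(u-1)^2 .
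\]
Then \eqref{eq:diss} and \eqref{eq:poi} imply
\[
-\EE'\ge\frac{2m}{C_P^2}\,\frac{(1-\delta)^{2m-2}}{(1+\delta)^{m-1}}\,\EE\ge\left(\frac{2m}{C_P^2}-C\delta\right)\EE .
\]
As $\delta$ is integrable, $\EE(t)\le Ce^{-2mt/C_P^2}$ for $t\ge T+1$. By \eqref{eq:lin}, $\delta(t)\le Ce^{-mt/C_P^2}$ for $t\ge T+2$. For $t\le T+2$ the claim follows from \eqref{eq:abs}.
\end{proof}

\begin{oss}\rm
For $t\ge1$ we recover \cite[Ths.~4.3, 5.10, 5.11]{GM}, with the prefactor $C(1+|\ub|)$. The prefactors in \cite{GM} and \cite{FM} depend also on $\|u_0\|_1$ or on the solution itself, though the one in \cite{FM} has the advantage of containing the factor $\|u_0-\ub\|_1$. The functional inequalities which \cite{GM} obtains by contradiction arguments are not needed here, and all our constants can be computed.
\end{oss}

\section{From the smoothing estimate to the Sobolev inequality}\label{sec:conv}

Neither \eqref{eq:sob} nor \eqref{eq:poi} is assumed in this section; note that \eqref{eq:B} and \eqref{eq:diss} do not depend on them. The next theorem was proved in \cite[Th.~5.3]{GM} for $q_0\in[m,m+1)$, with $\|v\|_{q_0/m}$ in place of $\|v\|_1$. The second half of our proof is Maz'ya's dyadic truncation argument; see \cite{M,BCLS}.

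\begin{thm}\label{thm:conv}
Suppose that, for some $\sigma>1$, $q_0\in[1,\infty)$ and $K>0$, estimate \eqref{eq:main} holds for all bounded initial data. Then \eqref{eq:sob} holds for some $C_S>0$.
\end{thm}

\begin{proof}
Put $b_0:=(4K)^{-q_0}$ and $L:=(4K)^{(q_0+d(m-1))/d}$. We claim that
\begin{equation}\label{eq:cap}
\nu(\{f=1\})\le4L\,b^{\frac1d}\,\|\nabla f\|_{2;\mu}^2\qquad\text{if } f\in V,\quad 0\le f\le1,\quad b:=\nu(\{f>0\})\le b_0 .
\end{equation}
We may suppose $b>0$. Take $u_0=f^{1/m}$ and $t=Lb^{1/d}$. Since $\|u_0\|_{q_0}^{q_0}\le b$, estimate \eqref{eq:main} gives $|u(t)|\le1/2$. By \eqref{eq:B}, $B(u(t),u_0)\ge1/16$ on $\{f=1\}$. On the other hand,
\[
B(u(t),u_0)=B(u(t),0)-B(u_0,0)-f\,(u(t)-u_0).
\]
Hence \eqref{eq:diss} with $\ell=0$ and \eqref{eq:weak} with $\phi=f$ give
\[
\int_\Omega B(u(t),u_0)\dd\nu\le\int_0^t\!\!\int_\Omega\left(\nabla (u^m)\cdot\nabla f-|\nabla (u^m)|^2\right)\mathrm d\mu\dd s\le\frac t4\,\|\nabla f\|_{2;\mu}^2,
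\]
which proves \eqref{eq:cap}.

It suffices to prove \eqref{eq:sob} for bounded $v\ge0$, by considering $\min\{|v|,n\}$. The function $g:=(v-\|v\|_1/b_0)_+$ satisfies $\nu(\{g>0\})\le b_0$. For $j\in\mathbb Z$ let
\[
a_j:=4^{\sigma j}\,\nu(\{g>2^j\}),\qquad D_j:=\int_{\{2^j<g<2^{j+1}\}}|\nabla g|^2\dd\mu,\qquad S:=\sum_ja_j<\infty .
\]
Apply \eqref{eq:cap} to $f=\min\{(2^{-j}g-1)_+,1\}$. Because $\sigma-1=\sigma/d$, we get $a_{j+1}\le4^{\sigma+1}L\,a_j^{1/d}D_j$. Summing over $j$ yields $S\le4^{\sigma+1}L\,S^{1/d}\,\|\nabla v\|_{2;\mu}^2$, that is, $S^{1/\sigma}\le4^{\sigma+1}L\,\|\nabla v\|_{2;\mu}^2$. Since $\|g\|_{2\sigma}^{2\sigma}\le4^\sigma S$ and $v\le g+\|v\|_1/b_0$, inequality \eqref{eq:sob} follows.
\end{proof}

Together with Theorem \ref{thm:main}, this gives the following form of \cite[Cor.~5.4]{GM}.

\begin{cor}
Let $\sigma>1$. Inequality \eqref{eq:sob} holds if and only if \eqref{eq:main} holds for one $q_0\in[1,\infty)$. In that case \eqref{eq:main} holds for all $q_0\in[1,\infty)$, with a common constant.
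\end{cor}

\end{document}
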